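\documentclass[11pt,a4paper]{amsart}
\usepackage[arrow,curve,matrix]{xy}
\usepackage[a4paper,twoside,centering]{geometry}
\usepackage{amssymb}

\title[Constant number of arrows and surfaces]
{Why do mutation classes with constant number of arrows come from surfaces?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cQ}{\mathcal{Q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{quest*}{Question}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Ladkani determined the connected quivers whose number of arrows is
unchanged by every sequence of mutations. His proof rests on the
classification of quivers of finite mutation type. We give a short,
elementary proof which does not use that classification. By comparing two
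commuting mutations, we show that such a quiver with at least three vertices
splits into oriented $3$-cycles and arrows, exactly two of which meet at
each vertex. These pieces are the triangles of the required surface.
\end{abstract}

\maketitle

\section{Motivation and Summary of Results}

In this note a \emph{quiver} is a finite directed graph which may have
parallel arrows, but has neither loops nor $2$-cycles. We encode a quiver
$Q$ by the integers $b_{ij}=-b_{ji}$, where $b_{ij}$ is the number of arrows
from $i$ to $j$ minus the number of arrows from $j$ to $i$. Its
\emph{mutation} $\mu_k(Q)$ at a vertex $k$, in the sense of Fomin and
Zelevinsky~\cite{FZ}, is given by
\begin{equation} \label{e:mut}
b'_{ij} =
\begin{cases}
-b_{ij} & \text{if $k \in \{i,j\}$,} \\
b_{ij} + [b_{ik}]_+ [b_{kj}]_+ - [b_{jk}]_+ [b_{ki}]_+ & \text{otherwise,}
\end{cases}
\end{equation}
where $[a]_+=\max(a,0)$. Mutation is an involution, preserves connectedness,
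and commutes with passing to the \emph{opposite} quiver, in which all arrows
are reversed. The quivers reachable from $Q$ by repeated mutation form its
\emph{mutation class}.

Let $N(Q)$ be the number of arrows of $Q$. Ladkani~\cite{Ladkani} found all
the mutation classes of connected quivers on which $N$ is constant. Those
with at least three vertices come from triangulated surfaces. He obtained
the surface from the classification of all finite mutation classes, which
suggests the following.

\begin{quest*}
Can the surface be constructed directly from the constancy of $N$?
\end{quest*}

\subsection{The result}

We show that it can, and thereby give a new proof of the main theorem
of~\cite{Ladkani}. The statement uses the quivers attached by Fomin, Shapiro
and Thurston~\cite{FST} to triangulations of a \emph{marked surface}
$(S,M)$. Here $S$ is a compact connected oriented surface and $M$ is a
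non-empty finite subset meeting every boundary component. The interior
points of $M$ are the \emph{punctures}.

\begin{defn*}[\cite{Ladkani}]
Let $g,b \geq 0$ with $(g,b) \neq (0,0),(0,1)$. On a surface of genus $g$
with $b$ boundary components, mark one point on each boundary component if
$b>0$, and one puncture if $b=0$. Call this marked surface $\Sigma_{g,b}$,
and let $\cQ_{g,b}$ be the mutation class formed by the quivers of its
triangulations.
\end{defn*}

\begin{theorem}[Ladkani] \label{t:main}
Let $Q$ be a connected quiver. The following are equivalent.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item \label{it:const}
$N$ is constant on the mutation class of $Q$.

\item \label{it:surf}
Either $Q$ has at most two vertices, or it lies in one of the classes
$\cQ_{g,b}$.
\end{enumerate}

For $b>0$, the members of $\cQ_{g,b}$ have $6(g-1)+4b$ vertices and
$12(g-1)+7b$ arrows. The members of $\cQ_{g,0}$ have $6g-3$ vertices and
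$12g-6$ arrows, and all their vertices have in-degree $2$ and
out-degree~$2$.
\end{theorem}

\subsection{Outline of the proof}

The proof of (\ref{it:const}) $\Rightarrow$ (\ref{it:surf})
in~\cite{Ladkani} starts from the classification by Felikson, Shapiro and
Tumarkin~\cite{FeST}, whose proof is long and partly computer-assisted. It
then eliminates the $11$ exceptional classes and the unwanted surfaces. The
later work of Du, Li and Pan~\cite{DLP} on the set of values of $N$ in a
finite mutation class starts from the same classification.

We replace the classification, together with the inspection of the
exceptional classes, by Proposition~\ref{p:key}: under~(\ref{it:const}), an
arrow of multiplicity $m$ is a side of at most $m$ oriented triangles. This
is the main new step. Its proof compares the values of $N$ on the four
quivers related by two commuting mutations. It follows that the arrows split
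into \emph{blocks}, each a $3$-cycle or one arrow, with every vertex in
exactly two blocks. Gluing one triangle for each block produces the surface,
as in the block decompositions of~\cite[\S 13]{FST}.

A single formula for $N$ (Lemma~\ref{l:count}) then identifies the surface
in Section~\ref{sec:surface} and gives the rest of the theorem in
Section~\ref{sec:Qgb}, without the tables of neighborhoods used
in~\cite{Ladkani}. This formula is a special case of those of Bucher and
Yakimov~\cite{BY} and of~\cite[\S 3]{DLP}, and the arrows in $\cQ_{g,b}$ for
$b>0$ were already counted in~\cite{LadkaniQP}. The idea of detecting a
superfluous marked point by a special triangulation around it is taken
from~\cite[\S 2.2]{Ladkani}.

The only results we use without proof are the basic facts on triangulations
recalled in Section~\ref{sec:surface}. They are needed in~\cite{Ladkani} as
well.

\section{Mutation classes with constant number of arrows}

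This section proves that (\ref{it:const}) implies (\ref{it:surf}). Call a
quiver \emph{steady} if it is connected, has at least three vertices, and
$N$ is constant on its mutation class. Mutations and opposites of steady
quivers are steady.

We write $i \to j$ if $b_{ij}>0$, and then call $i$ a \emph{predecessor} of
$j$ and $j$ a \emph{successor} of $i$. The arrow is \emph{single} if
$b_{ij}=1$, and \emph{double}, written $i \Rightarrow j$, if $b_{ij}=2$. The
numbers of arrows ending and starting at $k$ are denoted by $d^-(k)$ and
$d^+(k)$. A \emph{triangle} of a quiver is a set of three vertices with
$i \to j \to k \to i$; in this situation $k$ is an \emph{apex} of $i \to j$.
Let $t(k)$ be the number of triangles containing $k$.

\subsection{Double arrows and triangles}

The first lemma is known for all quivers of finite mutation type;
see~\cite{DO} and the ``annulus property'' of~\cite{FT}. We include a short
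proof.

\begin{lemma} \label{l:double}
Suppose that $b_{ij} \geq 2$ in a steady quiver. Then $b_{ij}=2$, and
\[
b_{ju}=b_{ui} \geq 0 \qquad \text{for all $u \neq i,j$.}
\]
In particular, $j$ is the only successor of $i$, and $i$ is the only
predecessor of $j$.
\end{lemma}
\begin{proof}
Put $m=b_{ij}$, fix $u$, and let $(a_0,a_1)=(b_{ju},b_{ui})$. Mutation at $i$
or at $j$ exchanges the roles of these two vertices. By~\eqref{e:mut}, the
corresponding pair is $(a_1,\, m[a_1]_+ - a_0)$ after mutation at $i$, and
$(m[a_0]_+ - a_1,\, a_0)$ after mutation at $j$. Alternating the two
mutations therefore gives a sequence $(a_s)_{s \in \mathbb{Z}}$ with
\[
a_{s-1}+a_{s+1} = m[a_s]_+ \geq 2a_s .
\]
It is convex, and $|a_s|$ is bounded by the number of arrows. Hence it is
constant. Its value $a$ satisfies $2a=m[a]_+$, so $a \geq 0$, and $m=2$ if
$a \neq 0$. By connectedness, $a \neq 0$ for some $u$.
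\end{proof}

If a steady quiver contains $i \Rightarrow k \Rightarrow j$, the lemma shows
that $j \Rightarrow i$ and that there are no other vertices. This is the
\emph{Markov quiver}, which is isomorphic to each of its mutations.

\begin{lemma} \label{l:half}
In a steady quiver other than the Markov quiver, every vertex $k$ satisfies
$d^-(k)\,d^+(k) = 2t(k)$.
\end{lemma}
\begin{proof}
For each $i \to k \to j$, mutation at $k$ adds $b_{ik}b_{kj}$ to $b_{ij}$. If
$b_{ij} \geq 0$, then $|b_{ij}|$ grows by $b_{ik}b_{kj}$. Otherwise
$\{i,k,j\}$ is a triangle. It has at most one double side, so one of the
numbers $b_{ji}$ and $b_{ik}b_{kj}$ is $1$, and $|b_{ij}|$ changes by
$b_{ik}b_{kj}-2$. Altogether $N$ changes by $d^-(k)\,d^+(k)-2t(k)$.
\end{proof}

\begin{lemma} \label{l:apex}
In a steady quiver, let $z \to v$ be a single arrow with $r \geq 2$ apexes.
Then the apexes are joined to $v$ and $z$ by single arrows, no two of them
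are adjacent, and $r \leq 3$.
\end{lemma}
\begin{proof}
The arrows are single by Lemma~\ref{l:double}. If $x \to y$ for two apexes,
then after mutation at $x$ we have $b'_{vy} \geq 2$, $b'_{yz}=1$ and
$b'_{zv}=0$, contrary to Lemma~\ref{l:double}. Thus mutation at one apex does
not affect the arrows at the others. Mutating at all of them leaves $r-1$
arrows from $v$ to $z$, so $r-1 \leq 2$.
\end{proof}

\begin{prop} \label{p:key}
In a steady quiver, an arrow $z \to v$ has at most $b_{zv}$ apexes.
\end{prop}
\begin{proof}
If $z \Rightarrow v$ has at least three apexes, they are joined to $v$ and
$z$ by single arrows. Mutation at one of them makes $z \to v$ single, and
does not decrease $b_{vy}$ or $b_{yz}$ for any other apex $y$. So it is
enough to rule out a single arrow $z \to v$ with two apexes $x,y$ in a steady
quiver $Q$. By Lemma~\ref{l:apex}, these four vertices span the quiver on the
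left.
\begin{align*}
\xymatrix@=1.2pc{
& {v} \ar[dl] \ar[dr] \\
{x} \ar[dr] & & {y} \ar[dl] \\
& {z} \ar[uu]
}
& &
\xymatrix@=1.2pc{
& {w} \ar[dr] \\
{x} \ar[ur] & & {y} \ar[dl] \\
& {w'} \ar[ul]
}
\end{align*}

\emph{Step 1. There are vertices $w,w'$ which, with $x$ and $y$, span the
quiver on the right.}
For $i,j \notin \{x,y\}$, let $\xi_{ij}$ and $\eta_{ij}$ be the amounts added
to $b_{ij}$ by $\mu_x$ and by $\mu_y$. As $x$ and $y$ are not adjacent,
$\mu_y\mu_x$ adds $\xi_{ij}+\eta_{ij}$, while the entries involving $x$ or
$y$ can only change sign. Therefore
\[
0 = N(Q)-N(\mu_x Q)-N(\mu_y Q)+N(\mu_y\mu_x Q) = \sum_{\{i,j\}} D_{ij},
\]
where the sum is over the unordered pairs of vertices other than $x,y$, and
\[
D_{ij} = |b_{ij}| - |b_{ij}+\xi_{ij}| - |b_{ij}+\eta_{ij}|
+ |b_{ij}+\xi_{ij}+\eta_{ij}| .
\]
We have $b_{vz}=-1$ and $\xi_{vz}=\eta_{vz}=1$, so $D_{vz}=2$. Hence
$D_{w'w}<0$ for some pair $w,w'$. Since the absolute value is convex,
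$\xi_{w'w}$ and $\eta_{w'w}$ must be non-zero and of opposite signs. After
exchanging $w$ and $w'$ if necessary, this means that
$w' \to x \to w \to y \to w'$. In particular $w,w' \notin \{v,z\}$. Each of
$x,y$ now has at least two predecessors and two successors, so these four
arrows are single. Thus
$D_{w'w} = 2|b_{w'w}| - |b_{w'w}+1| - |b_{w'w}-1|$, which is negative only if
$b_{w'w}=0$.

\smallskip
\emph{Step 2. We may assume that $w \to v$, and then also $w' \to v$.}
The opposite of $\mu_y\mu_x(Q)$ contains the same two full subquivers shown
above, but $b_{wv}$ is replaced by $1-b_{wv}$. Passing to this quiver if
necessary, we have $w \to v$.

Let $b'$ denote the entries of $\mu_v(Q)$. Then $b'_{wy} \geq 2$, so
$b'_{yw'}=b'_{w'w}$ by Lemma~\ref{l:double}. If $b_{w'v} \leq 0$,
then~\eqref{e:mut} gives $b'_{yw'}=1$ and $b'_{w'w} \leq 0$, which is
impossible. Hence $w' \to v$, and $\mu_v(Q)$ contains both $w \Rightarrow y$
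and $w' \Rightarrow x$.

\smallskip
\emph{Step 3. The vertex $v$ lies in too many triangles of $Q$.}
It has the predecessors $z,w,w'$ and the successors $x,y$. So all arrows at
$v$ are single, $p=d^-(v) \geq 3$ and $q=d^+(v) \geq 2$. Apply
Lemma~\ref{l:double} to $w \Rightarrow y$ in $\mu_v(Q)$. For each predecessor
$u \neq w$ and each successor $s \neq y$ of $v$ in $Q$, it gives
\[
b_{yu}-1 = b'_{yu} \geq 0, \qquad b_{sw}-1 = b'_{sw} \geq 0,
\]
that is, $y \to u$ and $s \to w$ in $Q$. The same holds with $(w',x)$ in
place of $(w,y)$.

Consequently each of the arrows $v \to x$ and $v \to y$ has $p-1$ apexes, and
so $p \leq 4$ by Lemma~\ref{l:apex}. Each of the other $q-2$ arrows starting
at $v$ has $w$ and $w'$ among its apexes. By Lemma~\ref{l:half},
\[
pq = 2t(v) \geq 4(p-1)+4(q-2) = 4q+4(p-3).
\]
This is false both for $p=3$ and for $p=4$.
\end{proof}

\subsection{Decomposition into blocks}

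\begin{lemma} \label{l:sink}
In a steady quiver, $d^+(k)=0$ implies $d^-(k)=2$, and $d^-(k)=0$ implies
$d^+(k)=2$.
\end{lemma}
\begin{proof}
By symmetry we may assume that $d^+(k)=0$. In particular, the mutation class
is not that of the Markov quiver. Choose an arrow $i \to k$. If it is double,
we are done by Lemma~\ref{l:double}, so let it be single. The $r=d^-(i)$
arrows ending at $i$ are single too, since $u \Rightarrow i \to k$ would
force $k \to u$.

After mutation at $i$, the vertex $k$ has one outgoing arrow $k \to i$ and
$d^-(k)-1+r$ incoming arrows. It lies in $r$ triangles $k \to i \to u \to k$,
one for each former predecessor $u$ of $i$. Proposition~\ref{p:key} gives
$r \leq 1$, and Lemma~\ref{l:half} gives $d^-(k)-1+r=2r$, that is,
\[
d^-(k)=d^-(i)+1.
\]
If $r=0$, the same identity in the opposite quiver gives
$d^+(i)=d^+(k)+1=1$. Then $i \to k$ is a whole connected component, which is
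impossible. So $r=1$ and $d^-(k)=2$.
\end{proof}

\begin{prop} \label{p:blocks}
The arrows of a steady quiver can be partitioned into blocks, each an
oriented $3$-cycle or one arrow, so that every vertex lies in exactly two
blocks.
\end{prop}
\begin{proof}
The Markov quiver is a union of two $3$-cycles. For any other steady quiver,
use Proposition~\ref{p:key} to choose a $3$-cycle on each triangle so that no
arrow is used twice, parallel arrows being regarded as distinct. Each
remaining arrow forms a block by itself.

Let $k$ be a vertex, $p=d^-(k)$ and $q=d^+(k)$. Then $k$ lies in $p+q-t(k)$
blocks. If $pq=0$, this number is $2$ by Lemma~\ref{l:sink}. Otherwise,
$pq=2t(k) \leq 2\min(p,q)$, because the chosen cycles share no arrows. So
$p,q \leq 2$, and since $pq$ is even, $\max(p,q)=2$. It follows that
$t(k)=\min(p,q)$ and $p+q-t(k)=2$.
\end{proof}

\subsection{From blocks to marked surfaces}
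\label{sec:surface}

As in~\cite[Definition~2.1]{FST}, we exclude spheres with at most three
punctures, unpunctured discs with at most three marked points, and the
once-punctured monogon. An \emph{arc} is a simple curve between marked
points, otherwise disjoint from $M$ and the boundary, which does not cut out
an unpunctured monogon or digon. Arcs are taken up to isotopy. A
\emph{triangulation} $T$ is a maximal set of pairwise non-crossing arcs. It
cuts $S$ into triangles, and a triangle is \emph{self-folded} if two of its
sides coincide.

The vertices of the quiver $Q_T$ are the arcs of $T$. When there are no
self-folded triangles, which is the only case we need, each corner of a
triangle between two arcs contributes an arrow, directed clockwise around the
triangle, and the $2$-cycles are then deleted. In this case every arc can be
\emph{flipped}, that is, replaced by the other diagonal of the quadrilateral
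formed by its two triangles. We use the following standard facts.
\begin{enumerate}
\renewcommand{\theenumi}{T\arabic{enumi}}
\item \label{T:arcs}
If $S$ has genus $g$ and $b$ boundary components, and $M$ consists of $c$
boundary points and $h$ punctures, then every triangulation has
$n=6g+3b+3h+c-6$ arcs \cite[Proposition~2.10]{FST}.

\item \label{T:conn}
Any two triangulations of $(S,M)$ are related by a sequence of flips
(\cite{Hatcher}, \cite[Proposition~3.8]{FST}).

\item \label{T:flip}
If $T'$ is the flip of $T$ at $k$, then $Q_{T'}=\mu_k(Q_T)$
\cite[Proposition~4.8]{FST}.
\end{enumerate}

The \emph{valence} of a marked point is the number of corners of triangles at
that point. Thus self-folded triangles correspond to punctures of
valence~$1$. Call $T$ \emph{regular} if every marked point on the boundary
has valence at least $2$ and every puncture has valence at least $3$.

\begin{lemma} \label{l:glue}
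Every steady quiver $Q$ is the quiver of a regular triangulation.
\end{lemma}
\begin{proof}
For each block in Proposition~\ref{p:blocks}, take an oriented triangle and
label its sides clockwise by the vertices of the block, in the order given by
the arrows. If the block is one arrow, the third side has no label. Each
label occurs twice, on different triangles. Glue the equally labeled sides,
respecting the orientations. This gives a compact oriented surface $S$, which
is connected because $Q$ is. Mark the images of the vertices of the
triangles. The glued sides form a triangulation $T$
(cf.~\cite[Remark~2.8]{FST}); they are distinct arcs because an unpunctured
monogon or digon cannot be cut into triangles.

The corners between two arcs correspond exactly to the arrows of $Q$. A
puncture of valence $1$ or $2$ would therefore give a loop or a $2$-cycle in
$Q$. A boundary point of valence $1$ would require a triangle with two
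unlabeled sides. So $T$ is regular and $Q_T=Q$. Finally, the only excluded
surface which can be triangulated by three or more arcs is the sphere with
three punctures, and its six corners are too few for regularity.
\end{proof}

\begin{lemma} \label{l:count}
Let $T$ be a triangulation with $n$ arcs and no self-folded triangles.
Suppose that there are $c$ marked points on the boundary, $e$ of them of
valence $1$, and $f$ punctures of valence $2$. Then exactly $f$ $2$-cycles
are deleted in forming $Q_T$, and
\[
N(Q_T) = 2n-c+e-2f .
\]
\end{lemma}
\begin{proof}
Consider a marked point at which $d$ ends of arcs meet. Its corners
contribute $d$ arrows if it is a puncture. If it lies on the boundary, they
contribute $d-1$ arrows when $d \geq 1$, and none when $d=0$, which is the
case of valence $1$. There are $2n$ ends of arcs, so there are $2n-c+e$
arrows before deletion.

A corner giving an arrow into $i$ and a corner giving an arrow out of $i$ lie
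either in the same triangle or at the same end of $i$. Two corners giving
$i \to j$ and $j \to i$ cannot lie in one triangle, as its sides are
distinct. So they lie at the same end of $i$ and at the same end of $j$, and
together they surround a puncture of valence $2$. Conversely, each such
puncture gives a $2$-cycle, and these $2$-cycles share no arrows.
\end{proof}

\begin{lemma} \label{l:flip}
Let $T'$ be a flip of a regular triangulation $T$. If $N(Q_{T'})=N(Q_T)$,
then $T'$ is regular.
\end{lemma}
\begin{proof}
The flip merges the two corners at each end of the flipped arc, and splits
the other two corners of the quadrilateral. So at most two marked points lose
corners, and none loses more than half of them. Hence $T'$ has no puncture of
valence $1$, and its numbers $e,f$ satisfy $e+f \leq 2$.
Lemma~\ref{l:count}, applied to $T$ and $T'$, gives $e=2f$. Therefore
$e=f=0$.
\end{proof}

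\begin{prop} \label{p:necessary}
Every steady quiver $Q$ lies in one of the classes $\cQ_{g,b}$.
\end{prop}
\begin{proof}
By Lemma~\ref{l:glue}, $Q=Q_T$ for a regular triangulation $T$ of some
$(S,M)$. By (\ref{T:conn}), (\ref{T:flip}) and Lemma~\ref{l:flip}, all
triangulations of $(S,M)$ are regular.

If a boundary component has more than one marked point, two consecutive
boundary segments can be completed to a triangle. If $M$ contains a puncture
$P$ and another point $A$, a curve from $A$ to $P$ and the loop at $A$
closely surrounding it form a self-folded triangle. These curves are arcs,
since $(S,M)$ is not an excluded surface, so they extend to a triangulation.
In both cases it has a marked point of valence $1$, a contradiction.

Thus either $M$ is a single puncture, or it consists of one point on each
boundary component. In other words, $(S,M)=\Sigma_{g,b}$; the values
$(g,b)=(0,0),(0,1)$ would give excluded surfaces.
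\end{proof}

\section{On the mutation classes $\cQ_{g,b}$}
\label{sec:Qgb}

We turn to the converse implication and the numerical statements.

\begin{lemma} \label{l:regular}
Every triangulation of $\Sigma_{g,b}$ is regular.
\end{lemma}
\begin{proof}
If $b>0$, there are no punctures, and a point of valence $1$ would require
two different boundary segments on one component. If $b=0$, then
by~(\ref{T:arcs}) the only marked point has valence $2n=12g-6 \geq 6$.
\end{proof}

\begin{cor} \label{c:Qgb}
Every quiver in $\cQ_{g,b}$ has $n$ vertices and $2n-b$ arrows, where
$n=6(g-1)+4b$ if $b>0$ and $n=6g-3$ if $b=0$. In the latter case,
$d^-(k)=d^+(k)=2$ for every vertex $k$.
\end{cor}
\begin{proof}
By Lemma~\ref{l:regular}, every arc of every triangulation can be flipped. So
by~(\ref{T:flip}), the quivers $Q_T$ do exhaust the mutation class. The value
of $n$ comes from~(\ref{T:arcs}), and the number of arrows from
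Lemma~\ref{l:count} with $c=b$ and $e=f=0$. When $b=0$, each of the two
triangles at an arc $k$ contributes one arrow into $k$ and one out of $k$,
and no arrow is deleted.
\end{proof}

In a quiver with at most two vertices, a mutation only reverses arrows.
Together with Proposition~\ref{p:necessary} and Corollary~\ref{c:Qgb}, this
completes the proof of Theorem~\ref{t:main}.

\end{document}
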